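\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\SSS}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M_1(\mathbb H)}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\BL}{\mathrm{BL}}

\begin{document}
\title{Large deviations for stochastic reaction-diffusion systems on the whole space driven by subordinate Brownian motions}
\author{Claude}
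\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Donsker-Varadhan large deviation principle for reaction-diffusion systems on $\R^d$ forced by a spatially homogeneous subordinate Brownian motion. The principle holds for almost every path of the subordinator, uniformly over all initial values, and its rate function is an explicit entropy. The reaction has cubic damping, but it need not be a gradient, preserve order or contract. The noise may be arbitrarily weak, and no ergodicity is assumed. For $\alpha$-stable noise the result covers every $\alpha\in(0,2)$ when $d\le2$, and $\alpha\le1$ when $d=3$. In the plane this range is optimal: we give a system for which the conclusion is false when $\alpha=2$.
\end{abstract}

\noindent{\bf Keywords}: Reaction-diffusion system; Infinite volume; Subordinate Brownian motion; Large deviation principle (LDP); Occupation measure.

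\medskip
\noindent{\bf Mathematics Subject Classification (2020)}: 60F10, 60H15, 60G51, 60K37.

\section{Introduction}

This paper concerns the following system for $X:[0,\infty)\times\R^d\to\R^n$:
\begin{equation}\label{e:main}
\dif X-\Big(D\Delta X+\sum_{j=1}^dB_j\partial_jX\Big)\dif t-N(X)\dif t=Q_\beta\,\dif L_t .
\end{equation}
Here $L_t=W_{S_t}$ is a cylindrical Brownian motion run with the clock of a subordinator $S$, and $Q_\beta$ is a Fourier multiplier. The forcing is therefore invariant under translations and has infinite energy. The Allen-Cahn and complex Ginzburg-Landau equations are the main examples; Section 2 gives the assumptions. We study the large deviations, in the sense of Donsker and Varadhan \cite{DV}, of the occupation measure
\[
\LL_T:=\frac1T\int_0^T\delta_{X_t}\,\dif t .
\]

For the Allen-Cahn equation on the circle and $\alpha$-stable noise with $1<\alpha<2$, Wang and Xu \cite{WX} proved an LDP for $\LL_T$ that is uniform in the initial value. They verified the strong Feller property, irreducibility and the recurrence criterion of Wu \cite{Wu}, and concluded that strong dissipation can overcome heavy tails. Related results are \cite{WXX1,WXX2}. For fluid equations and other dissipative PDEs with light-tailed noise we refer to \cite{Gou,JNPS,PX,Zhao}. All these works treat bounded domains, and their proofs rest on the fact that the process forgets its initial value.

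On the whole space, with homogeneous noise, this fact is not available. The strong Feller property fails even for the linear heat equation (see \cite{DHYZ}). Distant parts of the initial value can reach the origin at arbitrarily late times, and several stationary phases may coexist. Invariant measures for Ginzburg-Landau equations on unbounded domains were constructed in \cite{EH,Rou}. The mixing results of \cite{DHYZ,SZZ,XZ} require weak coupling or dominant damping. The classical LDPs that apply to infinite systems require reversibility or hypermixing, and they concern initial laws close to a stationary one \cite{CK,DS}. We know of no LDP for the occupation measure of a general system \eqref{e:main}, for any homogeneous noise.

We prove such a principle conditionally on the subordinator (Theorem \ref{t:main}). On the line it is enough that $S$ has unbounded jumps. In the plane it is enough that the noise has infinite variance, and in $\R^3$ that it has no first moment. We also show that the conclusion is false for Brownian noise in the plane (Theorem \ref{t:BM}). So in infinite volume the heavy tails are no longer an obstacle to the uniform LDP. They are its cause.

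The reason is as follows. Strong dissipation bounds the difference of two solutions on every unit cube, whatever their initial values. Up to time $T$, only a region of volume $O(T^d)$ matters near the origin. A jump of $S$ of size $s$ adds a Gaussian field of variance $s$, and by shifting this field we can turn one solution into the other on the whole region at an entropy cost $O(T^d/s)$. This cost is $o(T)$ once $s\gg T^{d-1}$. Hence all initial values have the same exponential asymptotics, whether or not the system is ergodic.

Several tools come from earlier work. Conditioning on the subordinator is used in \cite{Zh,WX}, and the Harnack inequality that results from a Cameron-Martin shift is of the type studied in \cite{WW}. Conditional LDPs for Markov chains in a random environment, with entropy rate functions, go back to Sepp\"al\"ainen \cite{Sep}. The subadditive method is classical \cite[Chapter 6]{DZ}. Lemma \ref{l:sup} is an analogue for systems of the local bounds of Moinat and Weber \cite{MW}. Our counterexample is modelled on Toom's automaton \cite{To}.

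Section 2 describes the model and states the two theorems. Section 3 gives estimates that do not depend on the initial value, and Section 4 uses them to compare different initial values. The LDP is proved in Section 5 and the counterexample in Section 6.

The letters $C,c$ denote positive constants that may change from line to line. They never depend on initial values or on the path of the subordinator.

\section{The model and the results}

Let $d\in\{1,2,3\}$ and $n\ge1$. For $z\in\Z^d$ put
\[
\square_z:=z+[0,1]^d,\qquad \rho_z(\xi):=e^{-|\xi-z|},\qquad \|x\|_z^2:=\int_{\R^d}|x|^2\rho_z\,\dif\xi .
\]
The state space is $\HH:=L^2(\R^d,\rho_0\dif\xi;\R^n)$, with norm $\|x\|:=\|x\|_0$. It contains all bounded measurable functions. We write \eqref{e:main} as
\begin{equation}\label{e:X}
\dif X_t+AX_t\dif t=N(X_t)\dif t+Q_\beta\dif L_t,\qquad X_0=x\in\HH,
\end{equation}
under the following standing assumptions, in which $c_0,\lambda,\delta$ are positive constants.
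\begin{itemize}
\item[(i)] $A=-D\Delta-\sum_jB_j\partial_j$, where $D,B_j$ are real $n\times n$ matrices and $\langle Du,u\rangle\ge c_0|u|^2$.
\item[(ii)] $N:\R^n\to\R^n$ satisfies $|N(0)|\le\lambda$ and
\begin{align*}
\langle N(u)-N(v),u-v\rangle&\le\lambda|u-v|^2-c_0|u-v|^4,\\
|N(u)-N(v)|&\le\lambda(1+|u|^2+|v|^2)|u-v| .
\end{align*}
\item[(iii)] $Q_\beta$ is the Fourier multiplier with a real even symbol $\beta$, and for some $\frac d2<\theta'\le\theta<2$,
\[
\delta(1+|\omega|^2)^{-\theta/2}\le|\beta(\omega)|\le\delta^{-1}(1+|\omega|^2)^{-\theta'/2},\qquad\omega\in\R^d .
\]
\item[(iv)] $L_t=W_{S_t}$, where $W$ is a cylindrical Brownian motion on $L^2(\R^d;\R^n)$ and $S$ is an independent subordinator with L\'evy measure $\nu$. A drift is allowed.
\end{itemize}
Assumption (ii) holds for $N(u)=F(u)-|u|^2u$ whenever $F$ is Lipschitz or a quadratic polynomial. It also holds for $N(u)=u-(1+ic)|u|^2u$ on $\mathbb C$ when $|c|<\sqrt3$. Taking $D=1+ib$ then gives the complex Ginzburg-Landau equation, including parameters in the Benjamin-Feir unstable range $1+bc<0$. Assumption (iii) is the whole-space form of the condition in \cite{WX}.

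Write $W^\beta:=Q_\beta W$. The Cameron-Martin space of $W^\beta_1$ is $\mathcal H:=Q_\beta L^2$, and $H^\theta\subset\mathcal H\subset H^{\theta'}$ continuously. The kernel $G_t$ of $e^{-tA}$ has integral equal to the identity matrix. For $t\le T$ and $|m|\le2$,
\begin{equation}\label{e:kernel}
|\partial^mG_t(\xi)|\le C_Tt^{-\frac{d+|m|}2}e^{-c|\xi|^2/t},\qquad\|e^{-tA}\|_{L^2\to H^\theta}\le C_Tt^{-\theta/2};
\end{equation}
see \cite[Chapter 9]{Fr} for the first bound, while the second follows by Fourier transform.

Let $\SSS$ be the space of paths $l$ of the subordinator, with law $\mu_\SSS$ and expectation $\E^\SSS$. We identify a path with the sequence of its increment processes over unit intervals, and give $\SSS$ the product of the Skorokhod topologies. The shift $(\vartheta l)_t:=l_{t+1}-l_1$ is then continuous, and it is ergodic for $\mu_\SSS$. Given $S=l$, we define the stochastic convolution by integration by parts:
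\begin{equation}\label{e:Z}
Z_t:=W^\beta_{l_t}-\int_0^tAe^{-(t-s)A}W^\beta_{l_s}\,\dif s .
\end{equation}
By Lemma \ref{l:noise} below, $|Z_t(\xi)|e^{-|\xi|/20}$ is almost surely bounded on bounded time intervals, and the integral in \eqref{e:Z} is continuous in $t$ with values in $\HH$.

\begin{definition}
A solution of \eqref{e:X} is a process $X=Y+Z$ such that, for every $T$, $Y\in C([0,T];\HH)$, $\int_0^T\!\int(|\nabla Y|^2+|Y|^4)\rho_0\,\dif\xi\dif t<\infty$, and
\begin{equation}\label{e:Y}
\partial_tY+AY=N(Y+Z),\qquad Y_0=x .
\end{equation}
\end{definition}

Up to a multiple of the identity, the operator in \eqref{e:Y} is monotone and coercive. So there is a unique solution \cite[Chapter 2, Section 1]{Li}, and it depends measurably on $(x,l,W)$. The process $X$ is c\`adl\`ag and has the same jumps as $W^\beta_{l_t}$. By uniqueness, $X_{s+\cdot}$ solves \eqref{e:X} with initial value $X_s$ and with the increments of the noise after time $s$. Hence $X$ is a Markov process, whose semigroup we call $P_t$. It is also a time-inhomogeneous Markov process given $S=l$. We write $\PP^l_x$ and $\E^l_x$ for the conditional law and expectation.

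Let $\BL$ be the space of bounded Lipschitz functions on $\HH$, with norm $\|V\|_\BL:=\|V\|_\infty\vee\mathrm{Lip}(V)$. We give $\MM$ the weak topology, which is induced by the metric
\[
\dd(\mu,\mu'):=\sup\{|\mu(V)-\mu'(V)|:\|V\|_\BL\le1\}\le2 .
\]

The rate function is the conditional form of the Donsker-Varadhan entropy. Let $p(l,x;\cdot)$ be the law of $(\LL_1,X_1)$ under $\PP^l_x$. Consider a probability measure $q$ on $\SSS\times\HH\times\MM\times\HH$ with coordinates $(l,x_0,\sigma,x_1)$, and let $q_0$ be the law of $(l,x_0)$. Call $q$ \emph{admissible} if $l$ has law $\mu_\SSS$ and $(\vartheta l,x_1)$ has law $q_0$. With $h$ the relative entropy, put
\begin{equation}\label{e:J}
H(q):=h(q;q_0\otimes p),\qquad J(\mu):=\inf\Big\{H(q):\ q\text{ admissible},\ \int\sigma\,\dif q=\mu\Big\}.
\end{equation}

Our hypothesis on the tail of the subordinator is
\begin{equation}\label{e:tail}
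\nu\text{ has unbounded support if }d=1,\qquad\int_1^\infty s^{\frac1{d-1}}\nu(\dif s)=\infty\ \text{ if }d\ge2 .
\end{equation}
For the $\alpha/2$-stable subordinator it holds for all $\alpha\in(0,2)$ if $d\le2$, and for $\alpha\le1$ if $d=3$.

\begin{theorem}\label{t:main}
Assume \eqref{e:tail}. For $\mu_\SSS$-almost every $l$, the laws $\PP^l_x(\LL_T\in\cdot)$ obey the LDP with speed $T$ and rate function $J$, uniformly over $x\in\HH$. That is:
\begin{itemize}
\item[(a1)] $J$ is convex and its level sets are compact;
\item[(a2)] for every open $G\subset\MM$,
\[
\liminf_{T\to\infty}\frac1T\log\inf_{x\in\HH}\PP^l_x(\LL_T\in G)\ge-\inf_GJ;
\]
\item[(a3)] for every closed $F\subset\MM$,
\[
\limsup_{T\to\infty}\frac1T\log\sup_{x\in\HH}\PP^l_x(\LL_T\in F)\le-\inf_FJ .
\]
\end{itemize}
Moreover, $J(\mu)=0$ if and only if $\mu$ is invariant for $(P_t)$, and such measures exist.
\end{theorem}

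\begin{remark}
By the contraction principle, $\frac1T\int_0^TV(X_t)\dif t$ obeys a uniform conditional LDP for every $V\in C_b(\HH)$. The theorem also shows that, if several stationary phases exist, then any one of them can be observed from any initial value with probability $e^{-o(T)}$.
\end{remark}

The second theorem shows that the conclusion depends on the jumps.

\begin{theorem}\label{t:BM}
Let $d=2$, $n=3$ and $S_t=t$. There are $A,N,\beta$ satisfying {\rm(i)--(iii)} and two constant initial values $\pm\mathbf 1$ such that the laws of $\LL_T$ started from $\mathbf 1$ and from $-\mathbf 1$ do not obey an LDP with speed $T$ and a common rate function.
\end{theorem}

By Theorem \ref{t:main}, the uniform principle is restored for the same system if an arbitrarily small multiple of a stable subordinator is added to the clock.

\begin{remark}
Unlike the finite-volume theorem of \cite{WX}, Theorem \ref{t:main} is conditional on the subordinator and uses the weak topology. We do not prove an LDP for the law averaged over $S$. That law can suppress all large jumps at a finite cost per unit time, so our argument does not apply to it. The case $d=3$, $\alpha>1$ is also left open.
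\end{remark}

\section{Uniform estimates}

\subsection{Estimates for the noise}

Fix $a:=1/20$ and $0<2\gamma<\min\{1,\theta'-d/2\}$. With $\square^+_z:=z+[-1,2]^d$, define
\[
\Xi_z(r):=\sup_{s\le r}\ \sup_{z'\in\Z^d}e^{-a|z-z'|}\|W^\beta_s\|_{C^{2\gamma}(\square^+_{z'})} .
\]
This quantity varies slowly: $\Xi_z\le e^{a|z-z'|}\Xi_{z'}$. A superscript $(s)$ on $\Xi$ or $Z$ means that it is built from the increments of the noise after time $s$, that is, from $W_{l_s+\cdot}-W_{l_s}$ and $l_{s+\cdot}-l_s$.

\begin{lemma}\label{l:noise}
{\rm(a)} Let $p\ge2$ and $R>0$. For every finite $\Gamma\subset\Z^d$ and every $u>0$,
\[
\PP\Big(\Big(\sum_{z\in\Gamma}\Xi_z(R)^p\Big)^{1/p}>C_{p,R}|\Gamma|^{1/p}+u\Big)\le e^{-c_Ru^2}.
\]
{\rm(b)} For $t\le T$ and $z\in\Z^d$ we have $\|Z_t\|_{C^\gamma(\square_z)}\le C_T\,\Xi_z(l_t)$.
\end{lemma}

\begin{proof}
(a) By (iii) and Kolmogorov's criterion, $\sup_{s\le R}\|W_s^\beta\|_{C^{2\gamma}(\square_z^+)}$ has all moments, and its law does not depend on $z$. The same is therefore true of $\Xi_z(R)$. So $(\sum_\Gamma\Xi_z(R)^p)^{1/p}$ is a seminorm of $W^\beta$ with mean at most $C|\Gamma|^{1/p}$.

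Let $\phi_s=\int_0^s\dot\phi_r\dif r$ be a Cameron-Martin path. The local Sobolev embedding gives $\sum_z\|\dot\phi_r\|^2_{C^{2\gamma}(\square_z^+)}\le C\|\dot\phi_r\|^2_{H^{\theta'}}$. Hence the square of the seminorm at $\phi$ is at most
\[
C\sum_z\sup_{s\le R}\|\phi_s\|^2_{C^{2\gamma}(\square_z^+)}\le CR\int_0^R\|\dot\phi_r\|_{\mathcal H}^2\dif r .
\]
The claim now follows from the Borell-TIS inequality \cite[Theorem 2.1.1]{AT}.

(b) The kernel $AG_t$ has integral zero. Thus \eqref{e:kernel} gives, for $\xi\in\square_z$,
\begin{align*}
|Ae^{-tA}\phi(\xi)|&\le\int|AG_t(\eta)|\,|\phi(\xi-\eta)-\phi(\xi)|\dif\eta\\
&\le C_Tt^{\frac\gamma2-1}\sup_{z'}e^{-a|z-z'|}\|\phi\|_{C^\gamma(\square^+_{z'})} .
\end{align*}
Apply this to $\phi$ and to $\phi(\cdot+\eta)-\phi$ with $|\eta|\le\sqrt d$. The local $C^\gamma$ norms of the latter are bounded by $C|\eta|^\gamma$ times nearby $C^{2\gamma}$ norms of $\phi$. Since $t^{\gamma/2-1}$ is integrable, (b) follows from \eqref{e:Z}.
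\end{proof}

\subsection{Estimates for the solutions}

Since $|\nabla\rho_z|\le\rho_z$, assumption (i) implies
\begin{equation}\label{e:coer}
\int\langle Av,v\rangle\rho_z\,\dif\xi\ge\frac{c_0}2\|\nabla v\|_z^2-C\|v\|_z^2 .
\end{equation}

\begin{lemma}\label{l:diff}
Let $w=X^x-X^y$ be the difference of two solutions driven by the same noise. There is a constant $K>0$ such that
\[
\|w_t\|\le e^{Kt}\|x-y\|\quad(t\ge0),\qquad\sup_z\|w_t\|_{L^2(\square_z)}\le C\quad(t\ge1/2).
\]
\end{lemma}

\begin{proof}
We have $\partial_tw+Aw=N(X^x)-N(X^y)$. By \eqref{e:coer}, (ii) and Jensen's inequality,
\[
\frac{\dif}{\dif t}\|w\|_z^2\le2K\|w\|_z^2-c\|w\|_z^4 .
\]
This gives the first bound, and also $\|w_t\|_z^2\le C(1+1/t)$.
\end{proof}

The next lemma bounds a single solution. It matters that the first bound is linear in the noise. There is no maximum principle for our systems, so we obtain this by scaling.

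\begin{lemma}\label{l:sup}
For every initial value and every $z\in\Z^d$,
\begin{align}
\|X_t\|_{L^\infty(\square_z)}&\le C(1+\Xi_z(l_t)),&&1/4\le t\le2,\label{e:sup}\\
\|X_t\|_{C^\gamma(\square_z)}&\le C(1+\Xi_z(l_t))^3,&&1\le t\le2.\label{e:hol}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.} Suppose that $Y$ solves \eqref{e:Y} on $[0,1]$ for some measurable $Z$ with $|Z_t(\xi)|\le e^{a|\xi|}$. We claim that $|Y_1|\le C$ on the unit ball, where $C$ depends only on $d,n,D,c_0,\lambda$ and an upper bound for the $|B_j|$.

By (ii) and Young's inequality, $\langle N(Y+Z),Y\rangle\le-c|Y|^4+C(1+|Z|^4)$. With \eqref{e:coer} this yields
\[
\frac\dif{\dif t}\|Y\|_z^2+c\|\nabla Y\|_z^2+c\int|Y|^4\rho_z\dif\xi\le Ce^{4a|z|}.
\]
Jensen's inequality gives $\|Y_t\|_z^2\le Ce^{2a|z|}$ for $t\ge1/4$. Integrating in time,
\begin{equation}\label{e:energy}
\int_{1/4}^1\Big(\|\nabla Y\|_z^2+\int|Y|^4\rho_z\dif\xi\Big)\dif t\le Ce^{4a|z|}.
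\end{equation}
Put $g:=N(Y+Z)-N(Y)$, so that $|g|\le C|Z|(1+|Y|^2+|Z|^2)$. Using \eqref{e:energy} on each cube and summing, we get $\int_{1/4}^1\|g\|_z^2\dif t\le Ce^{6a|z|}$.

For $0<|\eta|\le1$ write $v^\eta:=(v(\cdot+\eta)-v)/|\eta|$. Then
\[
\partial_tY^\eta+AY^\eta=(N(Y))^\eta+g^\eta,\qquad\langle(N(Y))^\eta,Y^\eta\rangle\le\lambda|Y^\eta|^2 .
\]
Moving the difference quotient onto $Y^\eta\rho_z$, we have
\[
\Big|\int\langle g^\eta,Y^\eta\rangle\rho_z\dif\xi\Big|\le C\|g\|_z(\|\nabla Y^\eta\|_z+\|Y^\eta\|_z).
\]
Hence $\frac\dif{\dif t}\|Y^\eta\|_z^2\le C\|Y^\eta\|_z^2+C\|g\|_z^2$. We apply Gronwall's inequality, average the starting time over $[1/4,1/2]$, use \eqref{e:energy}, and let $\eta\to0$. The result is $\|\nabla Y_t\|_z^2\le Ce^{6a|z|}$ for $t\in[1/2,1]$.

Since $d\le3$, we have $H^1(\square_z)\subset L^6(\square_z)$. Therefore $\|N(Y_t+Z_t)\|_{L^2(\square_z)}\le Ce^{9a|z|}$ for $t\in[1/2,1]$. As $18a<1$, Duhamel's formula holds in $\HH$ from time $1/2$. By \eqref{e:kernel}, for $|\xi|\le1$,
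\[
|Y_1(\xi)|\le C+C\int_0^{1/2}\sum_z\|G_s(\xi-\cdot)\|_{L^2(\square_z)}e^{9a|z|}\dif s\le C+C\int_0^{1/2}s^{-d/4}\dif s\le C .
\]

{\bf Step 2.} Fix $t\in[1/4,2]$ and $\xi_0\in\square_z$. By Lemma \ref{l:noise}(b) we can take $\Lambda=2+C\Xi_z(l_t)$ so that $|Z_s(\xi)|\le\Lambda e^{a|\xi-\xi_0|}$ for all $s\le t$. Define
\[
(\tilde Y,\tilde Z)_s(\xi):=\Lambda^{-1}(Y,Z)_{t-(1-s)/\Lambda^2}(\xi_0+\xi/\Lambda),\qquad0\le s\le1 .
\]
This pair satisfies \eqref{e:Y} with $B_j/\Lambda$ in place of $B_j$ and $\Lambda^{-3}N(\Lambda\,\cdot)$ in place of $N$. The new nonlinearity obeys (ii) with the same constants. Also $|\tilde Z|\le e^{a|\xi|}$, and $\tilde Y$ lies in the solution class because the rescaled weight decays more slowly than $\rho_0$. Step 1 gives $|Y_t|\le C\Lambda$ near $\xi_0$, which proves \eqref{e:sup}.

For \eqref{e:hol}, use Duhamel's formula for $Y$ on $[t-1/2,t]$. By \eqref{e:sup}, the slow variation of $\Xi$ and \eqref{e:kernel} with $|m|=1$, we get $|\nabla Y_t|\le C(1+\Xi_z(l_t))^3$ on $\square_z$. It remains to add the bound for $Z_t$.
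\end{proof}

We can now split the difference of any two solutions into a Cameron-Martin vector and an exponentially small remainder.

\begin{lemma}\label{l:split}
Let $\tau\in[1,2]$, $L\ge1$ and $\Xi_z:=\Xi_z(l_{\tau-})$. For any two solutions driven by the same noise, $X^x_{\tau-}-X^y_{\tau-}=\phi+\phi'$, where
\[
\|\phi\|_{\mathcal H}^2\le C\sum_{|z|\le L}(1+\Xi_z)^4,\qquad\|\phi'\|\le C(1+\Xi_0)^2e^{-L/4}.
\]
\end{lemma}

\begin{proof}
Put $w=X^x-X^y$ and $b=N(X^x)-N(X^y)$. The function $w$ is continuous in time. By (ii), Lemma \ref{l:diff} and \eqref{e:sup},
\[
\|w_s\|_{L^2(\square_z)}+\|b_s\|_{L^2(\square_z)}\le C(1+\Xi_z)^2,\qquad1/2\le s<\tau .
\]
Let $\chi$ be the indicator of $\bigcup_{|z|\le L}\square_z$, and set
\[
\phi:=e^{-A/2}(\chi w_{\tau-1/2})+\int_{\tau-1/2}^\tau e^{-(\tau-s)A}(\chi b_s)\dif s .
\]
By Duhamel's formula, $\phi':=w_\tau-\phi$ is the same expression with $1-\chi$ in place of $\chi$. The bound on $\phi$ follows from \eqref{e:kernel}, because $\theta<2$ and $H^\theta\subset\mathcal H$. Finally,
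\[
\|\phi'\|^2\le C\sum_{|z|>L}e^{-|z|}(1+\Xi_z)^4\le C(1+\Xi_0)^4\sum_{|z|>L}e^{-(1-4a)|z|}\le C(1+\Xi_0)^4e^{-L/2}.\qedhere
\]
\end{proof}

\section{Comparison of initial values}

\subsection{Large jumps of the subordinator}

Fix $R$ with $\PP(S_2\le R)\ge1/2$. Call the block $(2j,2j+2]$ \emph{$s$-good} for $l$ if there is a time $\tau\in(2j+1,2j+2]$ with
\[
l_\tau-l_{\tau-}\ge s\qquad\text{and}\qquad l_{\tau-}-l_{2j}\le R .
\]

\begin{lemma}\label{l:clock}
Assume \eqref{e:tail}. For almost every $l$ and every integer $k\ge1$, there are arbitrarily large integers $T$ such that $[0,T/k]$ contains $\lceil T^{1-d/2}\rceil$ blocks which are $kT^{d-1}$-good.
\end{lemma}

\begin{proof}
Let $s\ge1$ and $\bar\nu(s):=\nu([s,\infty))$. The jumps of size at least $s$ are independent of the rest of $S$, and the rest is dominated by $S$. So a block is $s$-good with probability at least
\[
\tfrac12e^{-\bar\nu(s)}(1-e^{-\bar\nu(s)})\ge c\,\bar\nu(s).
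\]
Different blocks are independent. If $d=1$, a positive fraction of the blocks is $k$-good, and this is more than we need. If $d\ge2$, only one block is required. Condition \eqref{e:tail} gives $\sum_j\bar\nu(k(3kj)^{d-1})=\infty$. By the Borel-Cantelli lemma, the $j$th block is $k(3kj)^{d-1}$-good for infinitely many $j$, and we take $T=3kj$.
\end{proof}

\subsection{A Harnack inequality at exponential scale}

The following proposition takes the place of the strong Feller property and irreducibility.

\begin{proposition}\label{p:harnack}
Assume \eqref{e:tail}. For almost every $l$ there are integers $T_k\to\infty$ such that, for every bounded Lipschitz function $g$ on $(\MM,\dd)$,
\[
\lim_{k\to\infty}\frac1{T_k}\log\frac{\sup_x\E^l_x\exp(T_kg(\LL_{T_k}))}{\inf_x\E^l_x\exp(T_kg(\LL_{T_k}))}=0 .
\]
\end{proposition}

\begin{proof}
For each $k\ge2$ choose $T=T_k\ge k$ as in Lemma \ref{l:clock}, together with $m=\lceil T^{1-d/2}\rceil$ good blocks. Let $M$ bound both $|g|$ and its Lipschitz constant. Below, $o(T)$ refers to $k\to\infty$ and is uniform in the initial values and in the block.

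{\bf Step 1.} (The noise before a large jump.) Put $L:=4(K+1)T$. For a good block $(2j,2j+2]$ with jump time $\tau$, let
\[
E_j:=\Big\{\sum_{|z|\le L}\big(1+\Xi^{(2j)}_z(l_{\tau-}-l_{2j})\big)^4\le\sqrt k\,T^d\Big\}.
\]
This event depends only on the increments of $W$ on $[l_{2j},l_{\tau-}]$. For large $k$, Lemma \ref{l:noise}(a) with $p=4$ gives $\PP^l(E_j^c)\le\exp(-ck^{1/4}T^{d/2})$. The $m$ events are independent and $mT^{d/2}\ge T$. Therefore
\begin{equation}\label{e:fail}
\PP^l(\text{no }E_j\text{ occurs})\le\exp(-ck^{1/4}T).
\end{equation}

Drive $X^x$ and $X^y$ by the same noise, and apply Lemma \ref{l:split} from time $2j$. The jump $s:=l_\tau-l_{\tau-}$ is at least $kT^{d-1}$. So on $E_j$ we have $X^x_{\tau-}=X^y_{\tau-}+\phi+\phi'$ with
\begin{equation}\label{e:cost}
\frac{\|\phi\|_{\mathcal H}^2}s\le\frac{CT}{\sqrt k}=o(T),\qquad e^{KT}\|\phi'\|\le Ck^{1/4}T^{d/2}e^{-T}=o(1).
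\end{equation}

{\bf Step 2.} (Shifting the jump.) Let $\LL_{\tau,T}$ be the normalized occupation measure on $[\tau,T]$. Since $\tau\le T/k$, we have $\dd(\LL_T,\LL_{\tau,T})\le2/k$. Define
\[
\Phi(v):=\E^l\big[e^{Tg(\LL_{\tau,T})}\,\big|\,X_\tau=v\big],\qquad\Psi(v):=\E\,\Phi(v+\sqrt s\,\zeta),
\]
where $\zeta$ has the law of $W^\beta_1$. Both functions take values in $[e^{-MT},e^{MT}]$. By Lemma \ref{l:diff}, $\log\Phi$ is Lipschitz with constant $MTe^{KT}$, and hence so is $\log\Psi$.

Let $p>1$. The Cameron-Martin formula and H\"older's inequality give
\begin{align*}
\Psi(v+\phi)&\le\big(\E\,\Phi(v+\sqrt s\,\zeta)^p\big)^{1/p}\exp\Big(\frac{\|\phi\|_{\mathcal H}^2}{2(p-1)s}\Big)\\
&\le\Psi(v)\exp\Big(2(p-1)MT+\frac{\|\phi\|_{\mathcal H}^2}{2(p-1)s}\Big).
\end{align*}
Together with \eqref{e:cost}, this shows that on $E_j$
\[
\Psi(X^x_{\tau-})\le e^{2(p-1)MT+o(T)}\Psi(X^y_{\tau-}).
\]
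The jump of $X$ at time $\tau$ has the law of $\sqrt s\,\zeta$ and is independent of the earlier noise. By the Markov property,
\begin{equation}\label{e:oneblock}
\E^l_x\big[e^{Tg(\LL_T)}1_{E_j}\big]\le e^{o(T)}\E^l\big[\Psi(X^x_{\tau-})1_{E_j}\big]\le e^{2(p-1)MT+o(T)}\E^l_ye^{Tg(\LL_T)}.
\end{equation}

{\bf Step 3.} Summing \eqref{e:oneblock} over the $m\le T$ blocks and using \eqref{e:fail}, we obtain
\[
\E^l_xe^{Tg(\LL_T)}\le e^{2(p-1)MT+o(T)}\E^l_ye^{Tg(\LL_T)}+e^{MT-ck^{1/4}T}.
\]
For large $k$ the last term is at most $e^{-MT}\le\E^l_ye^{Tg(\LL_T)}$. Let $k\to\infty$ and then $p\downarrow1$.
\end{proof}

\section{LDP for the occupation measure}

\subsection{Exponential tightness}

By \eqref{e:hol}, for $t\in[1,2]$ the inequality $\Xi_0(l_t)\le r$ forces $X_t$ to lie in
\begin{equation}\label{e:Kr}
\mathbb K_r:=\big\{x:\|x\|_{C^\gamma(\square_z)}\le C(1+r)^3e^{3a|z|}\text{ for all }z\big\}.
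\end{equation}
This set is compact in $\HH$, by the Arzel\`a-Ascoli theorem and because $6a<1$.

\begin{lemma}\label{l:tight}
For every integer $M\ge1$ there is a compact set $\mathcal K_M\subset\MM$ such that, for almost every $l$ and every open $U\supset\mathcal K_M$,
\[
\limsup_{T\to\infty}\frac1T\log\sup_x\PP^l_x(\LL_T\notin U)\le-M .
\]
\end{lemma}

\begin{proof}
Fix $\e\in(0,1)$ and choose $R'$ with $\PP(S_2>R')<\e/4$. Call an integer $i\ge1$ quiet if $l_{i+1}-l_{i-1}\le R'$. By the ergodic theorem, the fraction of integers up to $T$ that are not quiet is eventually below $\e/4$.

For quiet $i$, the event $\{\Xi^{(i-1)}_0(l_{i+1}-l_{i-1})>r\}$ has probability at most $\delta_r:=\PP(\Xi_0(R')>r)$, which tends to $0$ as $r\to\infty$. These events are independent for indices of the same parity. If the event fails, then $X_t\in\mathbb K_r$ for all $t\in[i,i+1]$. So for large $T$, the inequality $\LL_T(\mathbb K_r^c)>\e$ requires at least $\e T/4$ of these events with indices of one parity. Hence, if $r$ is large enough,
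\[
\sup_x\PP^l_x\big(\LL_T(\mathbb K_r^c)>\e\big)\le2^{T+1}\delta_r^{\e T/4}\le e^{-MT}\qquad\text{for large }T .
\]

Choose such an $r_j$ for $\e=1/j$, $j\ge2$, increasing in $j$. The set
\[
\mathcal K_M:=\{\mu:\mu(\mathbb K_{r_j}^c)\le1/j\text{ for all }j\ge2\}
\]
is compact by Prokhorov's theorem. Suppose that $\mu$ satisfies these inequalities for $j\le j_0$. Moving its mass outside $\mathbb K_{r_{j_0}}$ to the point $0$ produces an element of $\mathcal K_M$ within distance $2/j_0$ of $\mu$. Thus finitely many of the inequalities already imply $\mu\in U$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We first prove the LDP with a rate function $I$ defined by superadditivity, and then show that $I=J$. It suffices to consider integer $T$, since $\dd(\LL_T,\LL_{\lfloor T\rfloor})\le2/T$. For a function $I$ on $\MM$ write $I^*(V):=\sup_\mu\{\mu(V)-I(\mu)\}$.

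We shall use the Fenchel-Moreau theorem in the following form. If $I\not\equiv\infty$ is convex and has compact level sets, then
\begin{equation}\label{e:FM}
I(\mu)=\sup_{V\in\BL}\{\mu(V)-I^*(V)\}.
\end{equation}
Indeed, the extension of $I$ by $+\infty$ to all signed measures is convex and lower semicontinuous for the duality with $\BL$.

\medskip
{\bf Step 1.} (The lower bound.) For an integer $\kappa\ge1$ and $\mu\in\MM$, put
\[
a_T(l):=\log\inf_x\E^l_xe^{-\kappa T\dd(\LL_T,\mu)}\in[-2\kappa T,0].
\]
The Markov property and the convexity of $\dd$ give $a_{T+T'}(l)\ge a_T(l)+a_{T'}(\vartheta^Tl)$. By Kingman's theorem \cite{Ki}, $a_T/T$ converges almost surely and in mean to a constant $-I_\kappa(\mu)$. Since $a_T/T$ is $\kappa$-Lipschitz in $\mu$ and $\MM$ is separable, one null set serves for all $\mu$ and $\kappa$.

Apply the same argument on $[0,2T]$, with $\mu$ on the first half and $\mu'$ on the second, and take expectations. This gives $I_\kappa(\frac{\mu+\mu'}2)\le\frac12I_\kappa(\mu)+\frac12I_\kappa(\mu')$. Hence $I:=\sup_\kappa I_\kappa$ is nonnegative, convex and lower semicontinuous.

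Let the open set $G$ contain the ball of radius $r$ about a point $\mu$ with $I(\mu)<\infty$. Choose $\kappa$ with $\kappa r>I(\mu)$. From
\[
\E^l_xe^{-\kappa T\dd(\LL_T,\mu)}\le\PP^l_x(\LL_T\in G)+e^{-\kappa rT}
\]
we get $\liminf\frac1T\log\inf_x\PP^l_x(\LL_T\in G)\ge-I(\mu)$. This is (a2) for $I$. Comparing with Lemma \ref{l:tight} shows that $I\ge M$ outside $\mathcal K_M$, so (a1) holds for $I$ as well.

\medskip
{\bf Step 2.} (The pressure.) Let $V\in\BL$. By Kingman's theorem again, the limit
\[
\Lambda(V):=\lim_{T\to\infty}\frac1T\log\sup_x\E^l_xe^{T\LL_T(V)}
\]
exists almost surely and in mean, and it is not random. We claim that
\begin{equation}\label{e:pressure}
\Lambda(V)\le I^*(V).
\end{equation}
We may compute $\Lambda(V)$ along the sequence $T_k$ of Proposition \ref{p:harnack}. Fix $M$ and $\e>0$. For each $\mu$, choose $\kappa$ with $I_\kappa(\mu)\ge I(\mu)\wedge M-\e$. Let $U_\mu$ be the open ball about $\mu$ of radius $\e/(\kappa+\|V\|_\BL)$. Then
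\[
\E^l_x\big[e^{T\LL_T(V)};\LL_T\in U_\mu\big]\le e^{T(\mu(V)+\e)}\,\E^l_xe^{-\kappa T\dd(\LL_T,\mu)} .
\]
By Proposition \ref{p:harnack} with $g=-\kappa\dd(\cdot,\mu)$, the supremum over $x$ of the last expectation is $e^{-T_kI_\kappa(\mu)+o(T_k)}$ for $T=T_k$. Cover $\mathcal K_M$ by finitely many $U_\mu$ and use Lemma \ref{l:tight} on the complement. We obtain
\[
\Lambda(V)\le\max\{I^*(V),\|V\|_\infty-M\}+2\e ,
\]
which proves \eqref{e:pressure}. The case $V=0$ shows that $\inf I=0$.

\medskip
{\bf Step 3.} (The upper bound.) Let $b$ be rational. By \eqref{e:FM}, the set $\{I>b\}$ is the union of the open sets
\[
U_V:=\{\mu:\mu(V)-I^*(V)>b\},\qquad V\in\BL .
\]
By separability, countably many of them suffice. For almost every $l$ and each of these $V$, Chebyshev's inequality and \eqref{e:pressure} give
\[
\limsup_{T\to\infty}\frac1T\log\sup_x\PP^l_x(\LL_T\in U_V)\le-b .
\]
Now let $F$ be closed, $b<\inf_FI$ and $M>b$. The set $F^c$ and finitely many $U_V$ cover $\mathcal K_M$. By Lemma \ref{l:tight}, the upper limit in (a3) is at most $-b$. This proves (a3) for $I$.

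Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, applied with arbitrary initial values $x_T$, now shows that for all $V\in C_b(\HH)$ the limit $\Lambda(V)$ exists, does not change if the supremum is replaced by any such initial values, and equals $I^*(V)$.

\medskip
{\bf Step 4.} (Compactness for $H$.) Let $q^T$ be a sequence of measures with $l$-marginal $\mu_\SSS$ and with $H(q^T)$ bounded. Suppose that the total variation distance between the laws of $(l,x_0)$ and $(\vartheta l,x_1)$ tends to zero. We claim that a subsequence converges weakly to an admissible $q$, with $H(q)$ at most the lower limit of $H(q^T)$ along that subsequence.

We use the entropy inequality $q(E)\log(1/q'(E))\le h(q;q')+\log2$. By \eqref{e:Kr}, the laws of $x_1$ under $q^T_0\otimes p$ are tight. Hence they are tight under $q^T$, and so are the laws of $x_0$. Pass to a subsequence along which $q^T_0\to q_0$.

For a bounded Lipschitz function $f$, the integral $\int f(l,x,\cdot)\,\dif p(l,x;\cdot)$ is measurable in $l$. By Lemma \ref{l:diff} it is Lipschitz in $x$, uniformly in $l$. By Lusin's theorem it is jointly continuous once $l$ is restricted to a compact set of $\mu_\SSS$-measure close to one. Since the $l$-marginal is fixed, it follows that $q^T_0\otimes p\to q_0\otimes p$. The entropy inequality now makes $(q^T)$ tight. Any limit point is admissible, and the bound on $H$ is the joint lower semicontinuity of relative entropy. This proves the claim.

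In particular $J$ has compact level sets. It is convex because relative entropy is jointly convex.

\medskip
{\bf Step 5.} ($I=J$.) By \eqref{e:FM} it is enough to prove that $J^*(V)=\Lambda(V)$ for $V\in\BL$. Let $\sigma_i$ be the occupation measure on $[i,i+1]$. Under $\PP^l_x$, the sequence $(\sigma_i,X_{i+1})$ is a Markov chain with kernels $p(\vartheta^il,X_i;\cdot)$.

Let $q$ be admissible with $H(q)<\infty$. Sample $(l,x_0)$ from $q_0$. Then generate $(\sigma_i,x_{i+1})$ successively from the conditional law under $q$ of the last two coordinates given the first two, evaluated at $(\vartheta^il,x_i)$. By induction, every $(\vartheta^il,x_i,\sigma_i,x_{i+1})$ has law $q$. Given $(l,x_0)$, the entropy of the first $T$ steps relative to the chain under $\PP^l_{x_0}$ therefore has mean $TH(q)$. The Gibbs variational inequality gives
\[
\E^\SSS\log\sup_x\E^l_xe^{T\LL_T(V)}\ge T\Big(\int\sigma(V)\dif q-H(q)\Big).
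\]
Hence $\Lambda(V)\ge J^*(V)$.

Conversely, fix $x$ and tilt the law of the chain under $\PP^l_x$ by the normalized density proportional to $e^{T\LL_T(V)}$. With $l$ drawn from $\mu_\SSS$, let $q^T$ be the average over $0\le i<T$ of the tilted laws of $(\vartheta^il,X_i,\sigma_i,X_{i+1})$. The Gibbs inequality is an equality for the tilted law. The chain rule and the convexity of relative entropy then give
\[
\frac1T\E^\SSS\log\E^l_xe^{T\LL_T(V)}\le\int\sigma(V)\dif q^T-H(q^T).
\]
In particular $H(q^T)\le2\|V\|_\infty$. Under $q^T$, the laws of $(l,x_0)$ and $(\vartheta l,x_1)$ differ by $O(1/T)$ in total variation. Step 4 yields $\Lambda(V)\le J^*(V)$.

\medskip
{\bf Step 6.} (The zeros of $J$.) Since $J$ has compact level sets and infimum $0$, it has a zero. If $\mu$ is invariant, Jensen's inequality gives $\Lambda(V)\ge\mu(V)$ for all $V$, so $J(\mu)=0$.

Conversely, fix $t>0$ and $f\in C_b(\HH)$ with $|f|\le1$. Put $V:=P_tf-f$, which is continuous by Lemma \ref{l:diff}. Under the unconditioned law, $\sum_{i<m}V(X_{s+it})$ is a martingale with increments bounded by $2$, plus the term $f(X_{s+mt})-f(X_s)$. Averaging over $s\in[0,t]$ and using Jensen's and Azuma's inequalities, we find for $\e>0$
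\[
\E^\SSS\E^l_x\exp\Big(\e\int_0^{mt}V(X_s)\dif s\Big)\le\exp(2\e t+2m\e^2t^2).
\]
By Jensen's inequality in $l$, this gives $\Lambda(\e V)\le2t\e^2$. If $J(\mu)=0$, then $\e\mu(V)\le\Lambda(\e V)\le2t\e^2$ for all $\e>0$, so $\mu(P_tf)\le\mu(f)$. Replacing $f$ by $-f$ shows that $\mu$ is invariant. \qed

\section{Failure of the uniform LDP for Brownian noise}

Let $b_1,b_2,b_3\in\R^2$ be unit vectors with sum zero, so that $b_i\cdot b_j=-1/2$ for $i\ne j$. For $u\in\R^3$, let $\mathsf m(u)$ be four times the median of the coordinates, truncated to $[-1,1]$. This function is odd and Lipschitz, and it equals $1$ when two coordinates are at least $1/4$. Take $\kappa:=5000$ and any $\beta$ as in (iii), and consider
\begin{equation}\label{e:toom}
\dif X^i=\big(\Delta X^i+\kappa b_i\cdot\nabla X^i+\mathsf m(X)-(X^i)^3\big)\dif t+\e\,\dif W^{\beta,i}_t,\qquad i=1,2,3 .
\end{equation}
This system satisfies (i)--(iii). Put $\mathbf 1:=(1,1,1)$ and $\mathcal P_i:=\partial_t-\Delta-\kappa b_i\cdot\nabla$. In this section $Z$ includes the factor $\e$. Then $Y=X-Z$ satisfies
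\[
\mathcal P_iY^i=\mathsf m(X)-(Y^i+Z^i)^3 .
\]
We only consider the solution started from $\mathbf 1$, restarted at later times. Since $|\mathsf m|\le1$, scalar comparison shows that it is locally bounded. By parabolic regularity, $Y$ is continuous, and it is a classical solution after each starting time.

\subsection{Invasion by the positive phase}

\begin{lemma}\label{l:invade}
There are $T_0,R_0$ with the following property. Let $j\in\{1,2,3\}$. Suppose that all components of $X_0$ are at least $1/2$ on $\{|\xi|\le R_0,\ -b_j\cdot\xi\ge4\}$, and that $|Z|\le1/8$ on $[0,T_0]\times\{|\xi|\le R_0\}$. Then $\mathsf m(X)=1$ on $[T_0/10,T_0]\times\square_0$, and all components of $X_{T_0}$ are at least $1/2$ on $\square_0$.
\end{lemma}

\begin{proof}
Choose $\Theta$ so large that
\begin{equation}\label{e:Theta}
\psi^2/\Theta+2\psi^3/\Theta^2<1+(\psi-7/8)^3\qquad\text{for all }\psi\ge0 .
\end{equation}
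Put $R_2:=40\Theta(\kappa+1)+1$. Choose $T_0\ge50\Theta$ with $\kappa T_0/40\ge2R_2+68$. Finally put $R_1:=2\kappa T_0+2R_2+64$ and $R_0:=2R_1$.

{\bf Step 1.} (The two components $i\ne j$.) Let $\eta:=-b_j\cdot\xi$, and let $\eta'$ be the orthogonal coordinate. Define
\[
r_1:=\eta-4+\kappa t/4,\qquad r_2:=R_1-2\kappa t-\eta,\qquad r_{3},r_4:=R_1-2\kappa t\pm\eta' .
\]
For $i\ne j$, each of these satisfies $\mathcal P_ir_k\le-\kappa/4$. The region where $t\le T_0$ and all $r_k>0$ lies in $\{|\xi|\le R_0\}$. On it, put $\psi:=\sum_k2/r_k$. Then
\[
\mathcal P_i(\tfrac12-\psi)\le-\tfrac\kappa{32}\psi^2+\tfrac12\psi^3,\qquad i\ne j .
\]
We claim that $Y^i>\frac12-\psi$ in this region for both $i\ne j$. This is true at $t=0$ and near the lateral boundary. At a first point of contact, for one of the two indices $i$, we would have $\mathcal P_iY^i\le\mathcal P_i(\frac12-\psi)$. There are two cases at such a point.
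\begin{itemize}
\item If $\psi\le1/8$, both components $X^i$ with $i\ne j$ are at least $1/4$. So $\mathsf m(X)=1$ and $\mathcal P_iY^i\ge1-(5/8)^3>\frac12\psi^3$.
\item If $\psi>1/8$, then $\mathcal P_iY^i\ge-1+(\psi-5/8)^3\ge\psi^3-130\psi^2$, while $\kappa/32>130$.
\end{itemize}
Both cases give a contradiction, which proves the claim.

On $[T_0/10,T_0]\times[-R_2,R_2]^2$ we have $r_k\ge64$ for all $k$. So $\psi\le1/8$, and therefore $\mathsf m(X)=1$ on this set.

{\bf Step 2.} (All three components.) Let $t':=t-T_0+40\Theta\in(0,40\Theta]$. Let $r'_1,\dots,r'_4$ be the functions $R_2-\kappa t'\pm\xi_1$ and $R_2-\kappa t'\pm\xi_2$. Where they are all positive, we have $\mathsf m(X)=1$ by Step 1. On that region put $\psi:=\Theta/t'+\sum_k\Theta/r_k'$. Since $\mathcal P_ir'_k\le0$, for every $i$
\[
\mathcal P_i(\tfrac34-\psi)\le\psi^2/\Theta+2\psi^3/\Theta^2 .
\]
The function $\frac34-\psi$ tends to $-\infty$ on the parabolic boundary. At a first point of contact with $Y^i$ we would have $\mathcal P_iY^i\ge1+(\psi-7/8)^3$, which \eqref{e:Theta} rules out. Hence $Y^i>\frac34-\psi$. On $\{T_0\}\times\square_0$ we have $\psi\le1/8$, so $X^i\ge1/2$ there.
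\end{proof}

\subsection{Proof of Theorem \ref{t:BM}}

Call $(z,k+1)$, with $z\in\Z^2$ and $k\ge0$, an \emph{error} if $|Z^{(kT_0)}|>1/8$ somewhere on $[0,T_0]\times\{|\xi-z|\le R_0\}$. By Lemma \ref{l:noise}(b), an error forces $\e\,\Xi^{(kT_0)}_z(T_0)>c$. We apply Lemma \ref{l:noise}(a) with $p=2$ and use the independence of different time steps. For small $\e$ and every finite set $\Gamma$, this gives
\begin{equation}\label{e:errors}
\PP(\text{all points of }\Gamma\text{ are errors})\le e^{-c|\Gamma|/\e^2}.
\end{equation}

Let $A_j:=\{z\in\Z^2:|z|\le R_0+2,\ -b_j\cdot z\ge1\}$. Since $b_1+b_2+b_3=0$, the convex hulls of $A_1,A_2,A_3$ have no common point. We define \emph{bad} points recursively. No point $(z,0)$ is bad. The point $(z,k+1)$ is bad if it is an error, or if each of the three sets $z+A_j$ contains some $z'$ with $(z',k)$ bad.

Start \eqref{e:toom} from $\mathbf 1$. By Lemma \ref{l:invade} and induction, all components of $X_{kT_0}$ are at least $1/2$ on $\square_z$ whenever $(z,k)$ is not bad. Define
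\[
V(x):=\int_{\square_0}\mathsf m(x(\xi))\dif\xi .
\]
This is an odd function in $\BL$ with $|V|\le1$. If $(0,k+1)$ is not bad, Lemma \ref{l:invade} also gives $V(X_t)=1$ for nine tenths of the interval $[kT_0,(k+1)T_0]$.

We use the combinatorial part of Toom's stability theorem \cite{To}; detailed accounts are in \cite{Po,SST}.

\begin{lemma}[Toom]
Let $A_1,A_2,A_3\subset\Z^2$ be finite nonempty sets whose convex hulls have no common point. Given any set of errors, define bad points as above. There is a constant $C_1$, depending only on the $A_j$, such that every bad point belongs to a finite set $\Gamma\subset\Z^3$ which is connected by steps of length at most $C_1$ and contains at least $|\Gamma|/C_1$ errors.
\end{lemma}

Suppose that at least $m/10$ of the points $(0,1),\dots,(0,m)$ are bad, and attach such a set $\Gamma_k$ to each bad $(0,k)$. Keep a largest one, discard those that meet it, and repeat. If $\Gamma_{k'}$ is discarded because of $\Gamma_k$, then $|k-k'|\le2C_1|\Gamma_k|$. So the sets that we keep are disjoint, and their total size $v$ is at least $m/(50C_1)$. Their union contains at least $v/C_1$ errors.

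There are at most $2^m$ choices for the times $k$, at most $2^v$ for the sizes, at most $C^v$ for the connected sets, and at most $2^v$ for the positions of the errors. By \eqref{e:errors}, the probability of our supposition is at most
\[
2^m\sum_{v\ge m/(50C_1)}\big(4Ce^{-c/(C_1\e^2)}\big)^v\le e^{-m},
\]
provided that $\e$ is small enough. We fix such an $\e$. If fewer than $m/10$ of the points are bad, then $\LL_{mT_0}(V)\ge0.81-0.19>1/2$. Since \eqref{e:toom} is symmetric under $X\mapsto-X$, we conclude that
\begin{equation}\label{e:final}
\PP_{\mathbf 1}\big(\LL_{mT_0}(V)\ge\tfrac12\big)\ge1-e^{-m},\qquad\PP_{-\mathbf 1}\big(\LL_{mT_0}(V)>0\big)\le e^{-m}.
\end{equation}

Assume that both families obey an LDP with the same rate function. The upper bound and the first inequality in \eqref{e:final} show that its infimum over the closed set $\{\mu(V)\ge1/2\}$ is $0$. Its infimum over the larger open set $\{\mu(V)>0\}$ is then $0$ as well. The lower bound for this open set contradicts the second inequality in \eqref{e:final}. \qed

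\end{document}
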